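\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,float}
\floatstyle{ruled}
\newfloat{algorithm}{thp}{lop}
\floatname{algorithm}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\wh}{\widehat}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\eps}{\epsilon}
\newcommand{\nmax}{n_{\max}}
\newcommand{\uq}{\underline{q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Ironing from Samples at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a universal constant factor, the revenue lost by learning an auction from samples of bounded but otherwise arbitrary valuation distributions. We do so separately for each matroid and position environment, for identical and non-identical bidders, once the number of samples passes a basic threshold. The answer is an explicit function of the environment's rank function, and the unmodified empirical Myerson auction attains it. We also remove the logarithmic overhead from the best known sample complexity bounds for all other single-parameter environments with bounded valuations.
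\end{abstract}

\section{Introduction}

Myerson's optimal auction~\cite{M81} is computed from the distributions of the bidders' valuations. A seller who has only past data must estimate these distributions, and Cole and Roughgarden~\cite{CR14} asked how many samples this takes. Roughgarden and Schrijvers~\cite{RS16} gave an efficient algorithm for $n$ i.i.d.\ bidders with an irregular distribution on $[0,H]$, in matroid and position environments. From $m$ samples it learns an auction that, with probability $1-\delta$, loses at most $3nH\sqrt{\ln(2/\delta)/(2m)}$ in expected revenue. They asked whether a dependence on $n$ is necessary. Later work~\cite{GHZ19,CHMY22} found the sample complexity up to logarithmic factors for the hardest environment of each rank. This paper finds its exact order, one environment at a time.

An \emph{environment} is a compact convex set $X\subseteq[0,1]^n$ of feasible allocations, lotteries included. Its \emph{rank} is $k=\max_{x\in X}\sum_i x_i$. It is \emph{downward-closed} if $0\le x'\le x\in X$ implies $x'\in X$. It is a \emph{polymatroid} if
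\[
X=\Big\{x\ge0:\ \textstyle\sum_{i\in T}x_i\le f(T)\text{ for all }T\subseteq[n]\Big\}
\]
for a monotone submodular $f$ with $f(\emptyset)=0$ and $f(\{i\})\le1$. In a matroid environment $f$ is the rank function. In a position environment with weights $1\ge\alpha_1\ge\dots\ge\alpha_n\ge0$, it is $f(T)=\alpha_1+\dots+\alpha_{|T|}$.

The bidders are divided into known \emph{populations}. Population $c$ has $n_c$ members, whose valuations are drawn from an unknown distribution $F_c$ on $[0,H]$. All valuations are independent. A single population is the \emph{i.i.d.}\ case of~\cite{RS16}, and $n$ populations is the \emph{non-identical} case of~\cite{GHZ19,CHMY22}. A learning algorithm receives $m$ samples from each $F_c$ and outputs a truthful auction.\footnote{Truthful means that honest bidding is a dominant strategy with nonnegative utility, and that payments are nonnegative. Auctions may be randomized.} Its \emph{loss} is the optimal expected revenue $\OPT$ minus the expected revenue of that auction. Throughout,
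\[
L=\ln(1/\delta),\qquad \nmax=\max_c n_c,\qquad D=n+\nmax L .
\]

\subsection{Our Results}

Fix a polymatroid. For $u\in[0,1]^n$, let $G(u)=\E f(A)$, where the set $A$ contains each bidder $i$ independently with probability $u_i$. When $u$ is constant on each population, write $u_c$ for the common value and $\partial_cG=\sum_{i\in c}\partial_iG$. Maximizing over such $u$, define
\[
\Lambda_1=\max_u\sum_c\sqrt{u_c}\,\partial_cG(u),\qquad
\Lambda_2=\max_u\Big(\sum_c u_c\,\partial_cG(u)^2\Big)^{1/2}.
\]
These numbers measure how much $G$ moves when each $u_c$ is perturbed by its sampling error.

\begin{theorem}[Main Theorem]\label{thm:main}
Consider any polymatroid environment and any populations. Let $\delta\le1/5$ and $m\ge D$, and put
\[
\eps^\star=H\cdot\frac{\Lambda_1+\Lambda_2\sqrt{\ln(1/\delta)}}{\sqrt m}.
\]
\begin{enumerate}
\item[(a)] For all distributions, the empirical Myerson auction has loss at most $70\,\eps^\star$ with probability at least $1-\delta$.
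\item[(b)] For every learning algorithm, there are distributions on which its loss is at least $\eps^\star/300$ with probability greater than $\delta$.
\end{enumerate}
\end{theorem}

In the i.i.d.\ case, let $g(u)=G(u,\dots,u)$. Then $\Lambda_1$ and $\Lambda_2$ both equal
\[
K=\max_{0\le u\le1}\sqrt u\,g'(u),
\]
and the optimal loss is $\Theta(KH\sqrt{\ln(1/\delta)/m})$. So $K$ is the correct replacement for the factor $n$ in~\cite{RS16}. We always have $K\le\sqrt{nk}$, and for a single item $K=\Theta(\sqrt n)$. The sample complexity for one item is therefore $\Theta(nH^2\eps^{-2}\ln(1/\delta))$, which answers the question of Roughgarden and Schrijvers.

Our second result needs no matroid structure and no condition on $m$.

\begin{theorem}\label{thm:dc}
In every downward-closed environment, with probability at least $1-\delta$, the empirical Myerson auction has loss at most
\[
14\sqrt{H\cdot\OPT\cdot D/m}\ \le\ 14H\sqrt{kD/m}.
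\]
\end{theorem}

For valuations in $[1,H]$ we have $\OPT\ge k$, so $O(HD/(k\eps^2))$ samples give a $(1-\eps)$-multiplicative approximation. Appendix~\ref{sec:general} drops downward closure and obtains loss $O(kH\sqrt{D/m})$. Table~\ref{tbl:results} compares these bounds with the best earlier ones.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Setting & Previous upper bound & This paper\\
\hline\hline
each polymatroid, i.i.d. & $O(n^2L)$, $O(nk\log\frac{nk}{\eps\delta})$ & $\Theta(K^2L)$\\
each polymatroid, non-identical & $O(nk\log\frac{nk}{\eps\delta})$ & $\Theta(\Lambda_1^2+\Lambda_2^2L)$\\
worst downward-closed, non-identical & $O(nk\log\frac{nk}{\eps\delta})$ & $\Theta(k(n+L))$\\
arbitrary, non-identical & $O(nk^2\log\frac{nk}{\eps}\log\frac{nk}{\eps\delta})$ & $O(k^2(n+L))$\\
\hline
\end{tabular}
\caption{Samples per population for small additive loss $\eps$, with $H=1$ and a factor $\eps^{-2}$ omitted. The bound $O(n^2L)$ is from~\cite{RS16}, and the other previous bounds are from~\cite{CHMY22}. For constant $\delta$, the last row matches the $\Omega(nk^2)$ lower bound of~\cite{CHMY22}.}
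\label{tbl:results}
\end{table}

Theorem~\ref{thm:main} needs some restriction on $m$, since a single-item auction never loses more than $H$. For a matroid without loops, the restriction $m\ge D$ still determines the sample complexity for every $\eps$ below a universal constant times $H$ (Section~\ref{sec:constants}). When $m<D$, the bids themselves can be more informative than the samples. We settle that range for i.i.d.\ position environments in Appendix~\ref{sec:few}. We do not settle it for general matroids.

\subsection{Why the Environment Matters}

A bound in terms of $n$ and $k$ has to cover the hardest environment of rank $k$, and other environments can be much easier.

\begin{example}[Rank Overstates the Difficulty]
Consider i.i.d.\ bidders and position weights $\alpha_j=1/\sqrt j$. The rank is $\Theta(\sqrt n)$, so the bounds of~\cite{RS16} and~\cite{CHMY22} call for about $n^2$ and $n^{3/2}$ samples at constant accuracy. Section~\ref{sec:constants} shows that $K=\Theta(\sqrt n)$ here, so $\Theta(n)$ samples are necessary and sufficient.
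\end{example}

\subsection{Why the Logarithms Are Hard to Remove}

The algorithms of~\cite{RS16,GHZ19,CHMY22} shade the empirical distribution until it lies below the true one. The margin must cover every price and every bidder at once. The uniform margin of~\cite{RS16} is too large at the small sale probabilities that matter when there are many bidders. The finer margins of~\cite{GHZ19,CHMY22} pay logarithms for the least lucky price and the least lucky bidder.

We do not shade, so the analysis must allow overestimates. For Theorem~\ref{thm:dc} we show that each bidder contributes only her own estimation error to the loss, so these errors average out. For Theorem~\ref{thm:main} there is a further difficulty: the ironed intervals depend on the samples, and can seek out the quantiles where the noise is largest. We bound the loss by a weighted sum of estimation errors whose weights depend only on the true distributions.

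\subsection{Related Work}

Morgenstern and Roughgarden~\cite{MR15}, Devanur, Huang and Psomas~\cite{DHP16}, and Gonczarowski and Nisan~\cite{GN17} give polynomial sample bounds for non-identical bidders by restricting or rounding the auctions. Gonczarowski and Nisan remark that it was unclear whether the unmodified empirical auction overfits. Theorem~\ref{thm:dc} shows that it does not.

Guo, Huang and Zhang~\cite{GHZ19} prove bounds that are tight up to polylogarithmic factors for non-identical bidders under matroid constraints. Their lower bounds, including $\Omega(nk\eps^{-2})$ for additive loss and $\Omega(nH\eps^{-2})$ for one item with values in $[1,H]$, use non-identical bidders. They also ask whether a quantile-dependent version of the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality could reduce their logarithmic factors. Chen, Huang, Majdi and Yan~\cite{CHMY22} reduce these factors and go beyond matroids. Theirs is the closest earlier work, and the best bound we know of.

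For a single buyer, Huang, Mansour and Roughgarden~\cite{HMR18} give nearly tight bounds. Jin, Tang, Wang and Zhang~\cite{JTWZ26} recently removed the remaining logarithms for several families of single-buyer distributions, using a multiplicative DKW inequality proved with martingales. Our Lemma~\ref{lem:line} is of the same kind, and such line-crossing bounds are classical~\cite{SW86}.

We borrow several other ideas. Viewing a bidder as a monopolist's market is due to Bulow and Roberts~\cite{BR89}. Lemma~\ref{lem:identity} plays the role of the switching trick of~\cite{RS16}. Lemma~\ref{lem:monotone} extends the strong revenue monotonicity of~\cite{DHP16} to estimates that may be too high. The lower bound applies the testing methods of Le Cam and Assouad~\cite{T09} to distributions with small support, in the manner of~\cite{HMR18,GHZ19}.

\subsection{Organization}

Section~\ref{sec:prelim} collects the statistical and auction-theoretic tools. Section~\ref{sec:dc} defines the auction and proves Theorem~\ref{thm:dc}. Sections~\ref{sec:poly} and~\ref{sec:lower} prove the two halves of Theorem~\ref{thm:main}. Section~\ref{sec:regret} derives the optimal regret for repeated auctions.

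\section{Preliminaries}\label{sec:prelim}

From now on we rescale so that $H=1$.

\subsection{The Empirical Distribution and a Straight-Line Bound}

For a distribution $F$, let $S(p)=\Pr[v\ge p]$ be the sale probability at price $p$. Let $\wh S(p)$ be the fraction of the $m$ samples that are at least $p$. For $0<\lambda\le1$, let $\eta(\lambda)$ be the least nonnegative number such that
\begin{equation}\label{eq:line}
|\wh S(p)-S(p)|\le\lambda S(p)+\eta(\lambda)\qquad\text{for all }p .
\end{equation}

\begin{lemma}\label{lem:line}
The variable $Z=\lambda m\,\eta(\lambda)$ satisfies $\Pr[Z>y]\le4e^{-y}$ for all $y\ge0$. Consequently $\E e^{Z/2}\le4$.
\end{lemma}
\begin{proof}
Take an infinite sequence of independent uniform points in $[0,1]$, and let $C_j(u)$ count those among the first $j$ that lie in $[0,u]$. We may generate the samples so that $m\wh S(p)=C_m(S(p))$. Let $N$ be an independent Poisson variable with mean $m$. Then $C_N$ is a Poisson process of rate $m$, and
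\[
M^\pm(u)=\exp\big(\pm\lambda C_N(u)-mu(e^{\pm\lambda}-1)\big)
\]
are nonnegative martingales with mean $1$. By the maximal inequality, each ever exceeds $e^y$ with probability at most $e^{-y}$.

If $N\ge m$ and $C_m(u)>m(1+\lambda)u+y/\lambda$, then $M^+(u)>e^y$, because $e^\lambda-1\le\lambda+\lambda^2$. If $N\le m$ and $C_m(u)<m(1-\lambda)u-y/\lambda$, then $M^-(u)>e^y$, because $1-e^{-\lambda}\ge\lambda-\lambda^2$. The integer $m$ is a median of $N$, and $N$ is independent of $C_m$. So each of the two deviations of $C_m$ has probability at most $2e^{-y}$. Finally, $Z$ is stochastically dominated by $\ln4$ plus a standard exponential variable, which gives the moment bound.
\end{proof}

\begin{lemma}\label{lem:sum}
Let the variables $Z_c\ge0$ be independent with $\E e^{Z_c/2}\le4$, and let $\sigma_c\ge0$. With probability at least $1-\delta$,
\[
\sum_c\sigma_cZ_c\le3\sum_c\sigma_c+2L\max_c\sigma_c .
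\]
\end{lemma}
\begin{proof}
Let $\sigma=\max_c\sigma_c$. By Jensen's inequality, $\E\exp(\sum_c\sigma_cZ_c/(2\sigma))\le4^{\sum_c\sigma_c/\sigma}$. Apply Markov's inequality and note that $2\ln4<3$.
\end{proof}

Write $\eta_i$ for the error term of bidder $i$'s population. Taking $\sigma_c=n_c$ shows that, for each fixed $\lambda$, with probability at least $1-\delta$,
\begin{equation}\label{eq:sumeta}
\sum_{i=1}^n\eta_i(\lambda)\le\frac{3D}{\lambda m}.
\end{equation}

\subsection{Optimal Auctions using the Profit Curve}\label{sec:profit}

We work with the conjugate of the ironed revenue curve. For a \emph{cost} $t\in[0,1]$, define the \emph{profit curve}
\[
\Pi(t)=\max_{p\in[0,1]}(p-t)S(p).
\]
The maximum exists because $S$ is upper semicontinuous. Let $p(t)$ be the largest maximizer, and let $q(t)=S(p(t))$. Then $p(t)\ge t$. Raising the cost hurts a lower price at least as much as a higher one, so $p(t)$ is nondecreasing and $q(t)$ is nonincreasing. The function $\Pi$ is convex, has subgradient $-q(t)$, and vanishes at $1$.

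Let $\phi(v)$ be the length of the interval $\{s\in[0,1]:p(s)\le v\}$. This is the positive part of Myerson's ironed virtual value. Since $(\phi(v)-t)^+=\int_t^1\mathbf 1[v\ge p(s)]\,ds$, we have
\begin{equation}\label{eq:profit}
\Pi(t)=\int_t^1q(s)\,ds=\E(\phi(v)-t)^+ .
\end{equation}
In particular $\Pr[\phi(v)>s]=q(s)$ for almost every $s$.

Let $w(z)=\max_{x\in X}z\cdot x$, and let $W(z)=\E\,w(z)$ for a random vector $z$. We also write $\phi$ for the random vector $(\phi_i(v_i))_i$.

\begin{fact}[Myerson~\cite{M81}; see~\cite{Hartline,MS10} for general distributions]\label{fact:myerson}
In a downward-closed environment, $\OPT=W(\phi)$.
\end{fact}

We recall the proof that $\OPT\le W(\phi)$, since Appendix~\ref{sec:general} reuses it. With the other bids fixed, a truthful auction offers bidder $i$ a mixture of posted prices. A price $p$ is accepted on an event $E$ equal to $\{v\ge p\}$ or $\{v>p\}$. With $t=\phi(p)$, equation~\eqref{eq:profit} gives $\E[\phi(v)\mathbf 1_E]=t\Pr[E]+\Pi(t)\ge p\Pr[E]$. So the expected revenue is at most $\E[\phi\cdot x]\le W(\phi)$.

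\subsection{Notation}

A hat marks an object computed from $\wh S$ in place of $S$. A bar marks the performance of the empirical prices under the true distribution. We put $\psi_i=\wh\phi_i(v_i)$, where $v_i$ is the true valuation, and call it bidder $i$'s \emph{score}. The argument for~\eqref{eq:profit} gives $\overline\Pi(t)=\E(\psi-t)^+$. Table~\ref{tbl:notation} lists the curves. We drop bidder and population subscripts when only one distribution is involved.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
& Sale probability at cost $s$ & Integral over $[t,1]$\\
\hline\hline
optimal & $q(s)=S(p(s))$ & $\Pi(t)$\\
estimated & $\wh q(s)=\wh S(\wh p(s))$ & $\wh\Pi(t)$\\
realized & $\overline q(s)=S(\wh p(s))$ & $\overline\Pi(t)$\\
\hline
\end{tabular}
\caption{The three curves of a bidder.}
\label{tbl:notation}
\end{table}

\section{Additive Loss in Revenue for Downward-Closed Environments}\label{sec:dc}

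This section proves Theorem~\ref{thm:dc}. We first express the revenue of the learned auction through profit curves, and then bound the errors in those curves.

\subsection{The Empirical Myerson Auction}

\begin{algorithm}[ht]
\begin{enumerate}
\item For each population, compute $\wh S$, $\wh p$ and $\wh\phi$ from the samples.
\item Given bids $b$, assign bidder $i$ the score $z_i=\wh\phi_i(b_i)$.
\item Choose $x\in X$ maximizing $z\cdot x$, with $x_i=0$ whenever $z_i=0$. Break ties by a fixed rule that sees only $z$.
\item Charge bidder $i$ the payment $b_ix_i(b)-\int_0^{b_i}x_i(y,b_{-i})\,dy$.
\end{enumerate}
\caption{The empirical Myerson auction.}
\label{alg:em}
\end{algorithm}

Raising one score cannot lower that bidder's allocation, so Algorithm~\ref{alg:em} is truthful. Step~1 is a convex hull computation. In a polymatroid, step~3 is the greedy algorithm, so the auction runs in polynomial time given an oracle for $f$.

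The price $\wh p(s)$ is always a sample point or $1$. So there are costs $0=t_0<t_1<\dots<t_r=1$ and prices $p_1<\dots<p_r$ with $\wh p(s)=p_j$ on $(t_{j-1},t_j)$. A bid in the ironed interval $[p_j,p_{j+1})$ has score $t_j$, where $p_{r+1}=\infty$. A bid below the reserve price $p_1$ has score $0$. By continuity, $p_j\ge t_j$ and $\wh\Pi(t_j)=(p_j-t_j)\wh S(p_j)$. We denote the true profit of the same price by
\[
\rho_j=(p_j-t_j)S(p_j).
\]

\subsection{Revenue in Terms of Profit Curves}

Fix the samples, and let $\Rev$ be the expected revenue of the learned auction. Let $y_{ij}$ be bidder $i$'s expected allocation when her score is $t_{ij}$. Put $\Delta_{ij}=y_{ij}-y_{i,j-1}\ge0$. Since $y_{i0}=0$, we have $\sum_j\Delta_{ij}\le1$.

\begin{lemma}\label{lem:identity}
The revenue and the expected maximum total score are
\[
\Rev=\sum_{i,j}\Delta_{ij}\big(t_{ij}S_i(p_{ij})+\rho_{ij}\big),\qquad
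W(\psi)=\sum_{i,j}\Delta_{ij}\big(t_{ij}S_i(p_{ij})+\overline\Pi_i(t_{ij})\big).
\]
\end{lemma}
\begin{proof}
Bidder $i$'s expected allocation is $\sum_j\Delta_{ij}\mathbf 1[v_i\ge p_{ij}]$. Her expected payment is therefore $\sum_j\Delta_{ij}p_{ij}S_i(p_{ij})$, which gives the first formula. For the second, $W(\psi)=\E[\psi\cdot x]$, and
\[
\E\big[\psi_i\mathbf 1[v_i\ge p_{ij}]\big]=t_{ij}S_i(p_{ij})+\E(\psi_i-t_{ij})^+ . \qedhere
\]
\end{proof}

\subsection{Bounding the Error in the Profit Curve}

Fix $\lambda\le1/4$ and write $\eta=\eta(\lambda)$. Two comparisons remain.
\begin{itemize}
\item (Lemma~\ref{lem:curves}) For each bidder, $\rho$ is nearly as large as $\overline\Pi$, and $\overline\Pi$ is nearly as large as $\Pi$.
\item (Lemma~\ref{lem:welfare}) The second of these bounds carries over to $W(\psi)$ and $W(\phi)$.
\end{itemize}

\begin{lemma}\label{lem:curves}
For all $j$ and $t$, we have $\rho_j\ge(1-2\lambda)\overline\Pi(t_j)-2\eta$ and $\overline\Pi(t)\ge(1-2\lambda)\Pi(t)-2\eta$.
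\end{lemma}
\begin{proof}
Apply~\eqref{eq:line} at the price $p(t)$, at the prices $\wh p(s)$ for $s\in[t,1]$, and at the price $p_j$. This gives, in turn,
\[
\wh\Pi(t)\ge(1-\lambda)\Pi(t)-\eta,\qquad
|\wh\Pi(t)-\overline\Pi(t)|\le\lambda\overline\Pi(t)+\eta,\qquad
\wh\Pi(t_j)\le(1+\lambda)\rho_j+\eta .
\]
Eliminate $\wh\Pi$ and use $(1-\lambda)/(1+\lambda)\ge1-2\lambda$.
\end{proof}

\begin{lemma}\label{lem:welfare}
$W(\psi)\ge(1-2\lambda)\OPT-2\sum_i\eta_i$.
\end{lemma}
\begin{proof}
Obtain $\phi'$ from $\phi$ by independently setting each coordinate to zero with probability $2\lambda$. Using the allocation that is optimal for $\phi$ shows that $W(\phi')\ge(1-2\lambda)\OPT$. By Lemma~\ref{lem:curves}, $\E(\psi_i-t)^+\ge\E(\phi_i'-t)^+-2\eta_i$ for all $t\in[0,1]$.

As a function of $z_i\in[0,1]$, the function $w$ is convex with slopes in $[0,1]$. Hence $w(z)=w(0,z_{-i})+\int(z_i-t)^+\,d\nu(t)$ for a measure $\nu$ of mass at most $1$ that depends only on $z_{-i}$. So replacing the independent coordinate $\phi_i'$ by $\psi_i$ lowers $W$ by at most $2\eta_i$. Replace the coordinates one at a time.
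\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dc}]
Lemmas~\ref{lem:identity} and~\ref{lem:curves} give $\Rev\ge(1-2\lambda)W(\psi)-2\sum_i\eta_i$. With Lemma~\ref{lem:welfare} and~\eqref{eq:sumeta}, we get with probability at least $1-\delta$ that
\[
\OPT-\Rev\le4\lambda\,\OPT+\frac{12D}{\lambda m}.
\]
Assume $\OPT>0$ and take $\lambda=\sqrt{3D/(m\,\OPT)}$. If $\lambda\le1/4$, the right side is $8\sqrt3\sqrt{\OPT\cdot D/m}$. Otherwise $\OPT<48D/m$, and the loss is at most $\OPT\le7\sqrt{\OPT\cdot D/m}$. Finally, $\OPT\le k$.
\end{proof}

\section{Matroid and Position Environments}\label{sec:poly}

We now prove the following bound. It implies Theorem~\ref{thm:main}(a), because $m\ge D$ gives $m\ge n$ and $m\ge\nmax L$.

\begin{prop}\label{prop:upper}
In a polymatroid environment, for every $m\ge1$ and $\delta\in(0,1)$, with probability at least $1-\delta$ the loss of Algorithm~\ref{alg:em} is at most
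\[
\frac{51\Lambda_1+38\sqrt L\,\Lambda_2}{\sqrt m}+\frac{17\sqrt n\,\Lambda_1+11L\sqrt{\nmax}\,\Lambda_2}{m}.
\]
\end{prop}

\subsection{Revenue in Terms of the Rank Function}

We have $\partial_iG(u)=\E[f(A\cup\{i\})-f(A\setminus\{i\})]$. By monotonicity and submodularity, this is nonnegative and nonincreasing in every coordinate of $u$. Hence
\begin{equation}\label{eq:concave}
G(u)-G(u')\ge\sum_i(u_i-u_i')\,\partial_iG(u)\qquad\text{whenever }u'\le u .
\end{equation}
Put $f_c=\partial_cG(0)=\sum_{i\in c}f(\{i\})$. Take $u\equiv1/n$, or take $u_c=1/n_c$ with the other coordinates zero. In either case, with probability at least $1/e$ no bidder other than $i$ belongs to $A$. This shows that
\begin{equation}\label{eq:fc}
\sum_cf_c\le e\sqrt n\,\Lambda_1,\qquad f_c\le e\sqrt{n_c}\,\Lambda_2 .
\end{equation}

For $z\in[0,1]^n$ let $A_s=\{i:z_i>s\}$, so that $z\cdot x=\int_0^1\sum_{i\in A_s}x_i\,ds$. The greedy algorithm makes the constraints of all the sets $A_s$ tight at once~\cite{E70}. Hence every maximizer of $z\cdot x$ does so, and $w(z)=\int_0^1f(A_s)\,ds$. Taking expectations,
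\begin{equation}\label{eq:layers}
\OPT=\int_0^1G(q(s))\,ds,\qquad W(\psi)=\int_0^1G(\overline q(s))\,ds .
\end{equation}

\begin{lemma}\label{lem:monotone}
Suppose the functions $\uq_i$ satisfy $0\le\uq_i\le\overline q_i$ and $\int_{t_{ij}}^1\uq_i\le\rho_{ij}$ for all $i,j$. Then $\Rev\ge\int_0^1G(\uq(s))\,ds$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:identity},
\[
W(\psi)-\Rev\le\sum_{i,j}\Delta_{ij}\int_{t_{ij}}^1(\overline q_i-\uq_i)
=\sum_i\int_0^1\big(\overline q_i(s)-\uq_i(s)\big)\sum_{j:\,t_{ij}\le s}\Delta_{ij}\,ds .
\]
The inner sum is bidder $i$'s expected allocation at a score that is at most $s$. At such a score she is outside $A_s$, whose constraint is tight, so she receives at most $f(A_s\cup\{i\})-f(A_s)$. The expectation of this is $\partial_iG(\overline q(s))$ for almost every $s$. By~\eqref{eq:concave}, the right side of the display is thus at most $\int_0^1[G(\overline q)-G(\uq)]$. Now use~\eqref{eq:layers}.
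\end{proof}

\subsection{Bounding the Error with Fixed Weights}

The proof has three steps.
\begin{itemize}
\item (Lemma~\ref{lem:lowercurve}) We construct curves $\uq$ to which Lemma~\ref{lem:monotone} applies.
\item (Lemma~\ref{lem:weights}) We bound the loss by a sum of estimation errors with deterministic weights.
\item (Lemma~\ref{lem:sqrt}) We relate the size of that sum to $\Lambda_1$ and $\Lambda_2$.
\end{itemize}
We use Hardy's lemma twice. It says that if $\int_t^1a\le\int_t^1b$ for all $t$, and $\omega$ is bounded, nonnegative and nondecreasing, then $\int_0^1a\omega\le\int_0^1b\omega$. To see this, write $\omega$ as a mixture of indicators of intervals that end at $1$.

For each population, define the random function
\[
h(u)=\inf_{0<\lambda\le1}\big(\lambda u+\eta(\lambda)\big).
\]
Then $|\wh S(p)-S(p)|\le h(S(p))$ for all $p$. Moreover $h(u)$ is nondecreasing and $h(u)/u$ is nonincreasing.

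\begin{lemma}\label{lem:lowercurve}
There is a nonincreasing function $\uq$ that satisfies the hypotheses of Lemma~\ref{lem:monotone} and, for all $t$,
\[
\int_t^1(q-\uq)\le2\int_t^1h(S(s))\,ds .
\]
\end{lemma}
\begin{proof}
Let $\chi(u)=u/(u+h(u))$, with $\chi(0)=0$. This function is nondecreasing, and $\chi(S(p))\wh S(p)\le S(p)$ for every $p$. Put
\[
\uq(s)=\chi(\overline q(s))\,\wh q(s).
\]
Then $\uq$ is nonincreasing and $\uq\le\overline q$. For $s>t_j$ we have $\overline q(s)\le S(p_j)$, so
\[
\int_{t_j}^1\uq\le\chi(S(p_j))\,\wh\Pi(t_j)=(p_j-t_j)\,\chi(S(p_j))\,\wh S(p_j)\le\rho_j .
\]

For the error bound, $\wh q\le\overline q+h(\overline q)$ gives $\wh q-\uq=(1-\chi(\overline q))\,\wh q\le h(\overline q)$. Since $\wh p(s)\ge s$, this is at most $h(S(s))$. Also,
\[
\int_t^1(q-\wh q)=\Pi(t)-\wh\Pi(t)\le(p(t)-t)\,h(S(p(t)))\le\int_t^1h(S(s))\,ds .
\]
Adding the two bounds completes the proof.
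\end{proof}

Define the weights
\[
\omega_c(s)=\int_0^1\partial_cG(\beta q(s))\,d\beta .
\]
They do not depend on the samples. Each $\omega_c$ is nondecreasing and lies between $0$ and $f_c$.

\begin{lemma}\label{lem:weights}
The loss is at most $2\sum_cY_c$, where $Y_c=\int_0^1h_c(S_c(s))\,\omega_c(s)\,ds$.
\end{lemma}
\begin{proof}
By~\eqref{eq:layers} and Lemma~\ref{lem:monotone}, the loss is at most
\[
\int_0^1[G(q)-G(\uq)]\,ds=\int_0^1\sum_c\int_0^1(q_c-\uq_c)\,\partial_cG\big(\beta q+(1-\beta)\uq\big)\,ds\,d\beta .
\]
Both $q$ and $\uq$ are nonincreasing in $s$, so the derivative in the integrand is nondecreasing in $s$. By Hardy's lemma and Lemma~\ref{lem:lowercurve}, we may replace $q_c-\uq_c$ by $2h_c(S_c(s))$. That factor is nonnegative, so we may then replace the derivative by the larger quantity $\partial_cG(\beta q)$.
\end{proof}

The error $h(S(s))$ is typically of order $\sqrt{S(s)/m}$, whereas the weights are evaluated at $q(s)$, which can be far smaller than $S(s)$. The next lemma shows that this costs only a constant factor.

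\begin{lemma}\label{lem:sqrt}
Let $b_c=\int_0^1\sqrt{S_c(s)}\,\omega_c(s)\,ds$. Then $\|b\|_1\le2\pi\Lambda_1$ and $\|b\|_2\le2\pi\Lambda_2$.
\end{lemma}
\begin{proof}
We first show that $\int_t^1\sqrt S\le\pi\int_t^1\sqrt q$ for every $t$. For $t<r\le(1+t)/2$, posting the price $2r-t$ at cost $r$ gives $(r-t)S(2r-t)\le\Pi(r)$. Since $q$ is nonincreasing, the derivative of $(\int_r^yq)^{1/2}$ with respect to $y$ is at most $\frac12\sqrt{q(y)/(y-r)}$. Therefore
\[
\int_t^1\sqrt S\le2\int_t^1\sqrt{\frac{\Pi(r)}{r-t}}\,dr
\le\int_t^1\!\int_r^1\frac{\sqrt{q(y)}}{\sqrt{(r-t)(y-r)}}\,dy\,dr=\pi\int_t^1\sqrt q .
\]
By Hardy's lemma,
\[
b_c\le\pi\int_0^1\sqrt{q_c}\,\omega_c=\pi\int_0^1\!\int_0^1\beta^{-1/2}\sqrt{\beta q_c(s)}\,\partial_cG(\beta q(s))\,d\beta\,ds .
\]
The vector $(\sqrt{u_c}\,\partial_cG(u))_c$ has $\ell_1$ norm at most $\Lambda_1$ and $\ell_2$ norm at most $\Lambda_2$. The triangle inequality and $\int_0^1\beta^{-1/2}d\beta=2$ finish the proof.
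\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\tau_c=\max\{1,\,Lb_c^2/\|b\|_2^2\}$, with $\tau_c=1$ if $b=0$. In the definition of $h_c(S_c(s))$, choose $\lambda=\min\{1,\sqrt{\tau_c/(mS_c(s))}\}$. This gives
\[
h_c(S_c(s))\le\sqrt{\frac{\tau_cS_c(s)}m}+Z_c(s)\left(\frac1m+\sqrt{\frac{S_c(s)}{\tau_cm}}\right),
\]
where $\E e^{Z_c(s)/2}\le4$ by Lemma~\ref{lem:line}. Integrating against $\omega_c$,
\[
Y_c\le b_c\sqrt{\tau_c/m}+\sigma_cZ_c,\qquad\sigma_c=\frac{f_c}m+\frac{b_c}{\sqrt{\tau_cm}},
\]
where $Z_c$ is an average of the $Z_c(s)$ with deterministic weights. The $Z_c$ are independent, and $\E e^{Z_c/2}\le4$ by convexity.

The choice of $\tau_c$ ensures that $\sum_cb_c\sqrt{\tau_c}\le\|b\|_1+\sqrt L\|b\|_2$ and $b_c/\sqrt{\tau_c}\le\min\{b_c,\|b\|_2/\sqrt L\}$. So by Lemma~\ref{lem:sum}, with probability at least $1-\delta$,
\[
\sum_cY_c\le\frac{4\|b\|_1+3\sqrt L\,\|b\|_2}{\sqrt m}+\frac{3\sum_cf_c+2L\max_cf_c}{m}.
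\]
The proposition follows from Lemma~\ref{lem:weights}, Lemma~\ref{lem:sqrt} and~\eqref{eq:fc}.
\end{proof}

In the i.i.d.\ case, integrating Proposition~\ref{prop:upper} over $\delta$ gives
\begin{equation}\label{eq:expected}
\E[\text{loss}]=O\big(K/\sqrt m+K\sqrt n/m\big).
\end{equation}

\subsection{The Rate in Particular Environments}\label{sec:constants}

\paragraph{Matroids.}
By~\eqref{eq:concave}, $\sum_cu_c\,\partial_cG(u)\le k$. Also $\partial_cG\le n_c$. Hence $\Lambda_2\le\sqrt{\nmax k}$ and, by Cauchy--Schwarz, $\Lambda_1\le\sqrt{nk}$.

If the matroid has no loops, then $f_c=n_c$, and~\eqref{eq:fc} gives $\Lambda_1+\sqrt L\,\Lambda_2\ge\sqrt D/e$. By Theorem~\ref{thm:main}(b), a loss below a universal constant then requires $m\ge D$. So for all smaller $\eps$, the sample complexity is $\Theta((\Lambda_1^2+L\Lambda_2^2)/\eps^2)$.

\paragraph{Position auctions with i.i.d.\ bidders.}
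In any i.i.d.\ setting, $ug'(u)\le g(u)=\int_0^ug'\le2K\sqrt u$. So $\max_ug(u)/\sqrt u$ lies between $K$ and $2K$. For positions, let
\[
a(r)=\alpha_1+\dots+\alpha_r,\qquad a^\star=\max_{1\le r\le n}a(r)/\sqrt r .
\]
Then $g(u)=\E\,a(N)$, where $N$ is binomial with parameters $n$ and $u$. Jensen's inequality gives $g(u)\le a^\star\sqrt{nu}$. When $u=r/n$, the median of $N$ is $r$, so $g(r/n)\ge a(r)/2$. Thus
\begin{equation}\label{eq:position}
a^\star\sqrt n/4\le K\le a^\star\sqrt n .
\end{equation}

\paragraph{Selling $k$ identical units.}
For i.i.d.\ bidders, \eqref{eq:position} gives $K=\Theta(\sqrt{nk})$. For non-identical bidders, $u\equiv k/(2n)$ gives $\partial_iG\ge1/2$ by Markov's inequality, so $\Lambda_1\ge\sqrt{nk/8}$. Taking $u$ to be the indicator of $k$ bidders gives $\Lambda_2\ge\sqrt k$. In both cases $\eps^\star=\Theta(\sqrt{kD/m})$, so the bound $O(\sqrt{kD/m})$ of Theorem~\ref{thm:dc} is tight.

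\section{Lower Bound}\label{sec:lower}

We prove Theorem~\ref{thm:main}(b), assuming as we may that $f$ is not identically zero. The hard distributions leave the seller unsure whether the middle of three values is worth serving. An auction can draw inferences from the other bids as well as from the samples, and the proof accounts for both.

Fix $u_c\in[0,1]$ and $\gamma_c\in[0,1/2]$. For a vector of signs $\theta=(\theta_c)_c$, give population $c$ the valuation
\[
1\ \text{ w.p. }\frac{u_c(1-\theta_c\gamma_c)}2,\qquad
\frac12\ \text{ w.p. }\frac{u_c(1+\theta_c\gamma_c)}2,\qquad
0\ \text{ otherwise}.
\]
The law of the set $A=\{i:v_i>0\}$ does not depend on $\theta$. For $i\in A$, let $\mu_i=f(A)-f(A\setminus\{i\})$. For an auction $M$ with allocation rule $x$, put
\[
\ell_i^{+}=(\mu_i-x_i)^+,\qquad\ell_i^{-}=\min\{\mu_i,x_i\},\qquad
\ell_c(M,\theta)=\frac{u_c\gamma_c}2\sum_{i\in c}\E_\theta\big[\ell_i^{\theta_c}\,\big|\,v_i=\tfrac12\big].
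\]
Since $\ell_i^++\ell_i^-=\mu_i$, the number $\ell_c(M,\theta)$ lies between $0$ and $B_c=\frac12u_c\gamma_c\,\partial_cG(u)$. Let $B=\sum_cB_c$.

\begin{lemma}\label{lem:regret}
Under $\theta$, every truthful auction $M$ has loss at least $\sum_c\ell_c(M,\theta)$.
\end{lemma}
\begin{proof}
Fix a bidder and the other bids, and let $x^{1/2}$ and $x^1$ be her allocations at values $\frac12$ and $1$. She pays nothing at value $0$ and at most $x^{1/2}/2$ at value $\frac12$. At value $1$ she pays at most $x^1-x^{1/2}$ more. Her expected payment is therefore at most $\E[\varphi_ix_i]$, where $\varphi_i$ equals $0$, $\theta_c\gamma_c/(1+\theta_c\gamma_c)$ and $1$ at the three values. The greedy auction with scores $\varphi^+$ meets these bounds, so $\OPT\ge W(\varphi^+)$.

Given a profile, modify $x$ as follows. Let $I$ consist of the bidders with value $\frac12$, sign $+$, and $x_i<\mu_i$, and raise their allocations to $\mu_i$. Set to zero the allocations of bidders with value $0$, and of those with value $\frac12$ and sign $-$. The resulting vector $x'$ is feasible, since for $T\subseteq A$ submodularity gives
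\[
\sum_{i\in T}x_i'\le f(T\setminus I)+\sum_{i\in T\cap I}\mu_i\le f(T).
\]
So the loss is at least $\E[\varphi\cdot(x'-x)]$. A bidder $i\in c$ with value $\frac12$ contributes at least $|\varphi_i|\,\ell_i^{\theta_c}$ to this, and $|\varphi_i|\Pr[v_i=\frac12]=u_c\gamma_c/2$.
\end{proof}

We use the Bhattacharyya coefficient $\BC(P,Q)=\sum_y\sqrt{P(y)Q(y)}$. It is multiplicative over independent coordinates. The total variation distance satisfies $\TV\le\sqrt{1-\BC^2}$, and hence $1-\TV\ge\BC^2/2$ (see~\cite{T09}). For one valuation from population $c$ under opposite signs, $\BC\ge1-u_c\gamma_c^2$. Conditioned on the valuation being positive, $\BC=\sqrt{1-\gamma_c^2}$.

\begin{lemma}\label{lem:bids}
Suppose $\theta$ and $\theta'$ differ exactly on a set $J$ of populations, and $\sum_{c\in J}n_cu_c\gamma_c^2\le\kappa^2$. Then for every auction $M$ and every $c\in J$,
\[
\ell_c(M,\theta)+\ell_c(M,\theta')\ge(1-\kappa)B_c .
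\]
\end{lemma}
\begin{proof}
Fix $i\in c$, and condition on $v_i=\frac12$ and on $A$. The two conditional laws of the other bids are at total variation distance at most $\sqrt{\Gamma}$, where $\Gamma$ is the sum of $\gamma_j^2$ over the bidders $j\in A\setminus\{i\}$ whose population lies in $J$. Since $\ell_i^++\ell_i^-=\mu_i$, the two conditional expectations add up to at least $\mu_i(1-\sqrt\Gamma)$.

Now average over $A$. As a function of $A$, $\mu_i$ is nonincreasing and $\Gamma$ is nondecreasing. Under a product measure such functions are negatively correlated, by Harris's inequality~\cite{H60}. Hence $\E[\mu_i\sqrt\Gamma]\le\E[\mu_i]\sqrt{\E\Gamma}\le\kappa\,\partial_iG(u)$. Sum over $i\in c$.
\end{proof}

\begin{lemma}\label{lem:lecam}
Let $m\ge D$ and $\delta\le1/5$. There are two sign vectors, with common $u$ and $\gamma$, such that every algorithm has loss at least $\frac1{30}\Lambda_2\sqrt{L/m}$ with probability greater than $\delta$ under one of them.
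\end{lemma}
\begin{proof}
Let $u$ attain $\Lambda_2$. Put $\kappa=1/6$ and $\gamma_c=\kappa\sqrt{L/m}\,\partial_cG(u)/\Lambda_2$. By~\eqref{eq:fc}, $\gamma_c\le\kappa e\sqrt{n_cL/m}<1/2$. Moreover
\[
\sum_cu_c\gamma_c^2=\frac{\kappa^2L}m,\qquad\sum_cn_cu_c\gamma_c^2\le\kappa^2,\qquad B=\frac{\Lambda_2}{12}\sqrt{\frac Lm}.
\]
Take the all-plus and all-minus sign vectors. By Lemmas~\ref{lem:regret} and~\ref{lem:bids}, every auction has loss at least $\frac5{12}B\ge\frac1{30}\Lambda_2\sqrt{L/m}$ under one of them.

The two laws of the samples have $\BC\ge\prod_c(1-u_c\gamma_c^2)^m\ge e^{-2\kappa^2L}$. So the algorithm's two probabilities of incurring such a loss add up to at least $1-\TV\ge\frac12\delta^{1/9}$. This exceeds $2\delta$ when $\delta\le1/5$.
\end{proof}

\begin{lemma}\label{lem:assouad}
Let $m\ge n$. For every algorithm there are distributions on which its loss is at least $\Lambda_1/(240\sqrt m)$ with probability at least $1/4$.
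\end{lemma}
\begin{proof}
Let $u$ attain $\Lambda_1$, and put $\kappa=1/12$. Set $\gamma_c=\kappa/\sqrt{mu_c}$ if $u_c\ge4\kappa^2/m$, and $\gamma_c=0$ otherwise. By~\eqref{eq:fc}, the populations of the second kind contribute at most $2\kappa\sum_cf_c/\sqrt m\le\Lambda_1/2$ to $\Lambda_1$. Hence $B\ge\Lambda_1/(48\sqrt m)$.

Let $\theta$ and $\theta'$ differ only at $c$. Lemma~\ref{lem:bids} applies because $n_cu_c\gamma_c^2\le\kappa^2$. The two laws of the samples have $\TV\le\sqrt{2mu_c\gamma_c^2}\le\sqrt2\kappa$. So the learned auction $M$ satisfies
\[
\E_\theta\,\ell_c(M,\theta)+\E_{\theta'}\,\ell_c(M,\theta')\ge(1-\sqrt2\kappa)(1-\kappa)B_c\ge0.8B_c .
\]
Summing over $c$ and averaging over $\theta$, some $\theta$ has $\E_\theta\sum_c\ell_c(M,\theta)\ge0.4B$. This sum never exceeds $B$, so it is at least $B/5$ with probability at least $1/4$. Apply Lemma~\ref{lem:regret}.
\end{proof}

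\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The larger of the bounds in Lemmas~\ref{lem:lecam} and~\ref{lem:assouad} is at least $(\Lambda_1+\sqrt L\,\Lambda_2)/(270\sqrt m)$.
\end{proof}

\section{Optimal Regret}\label{sec:regret}

Suppose that $n$ fresh i.i.d.\ bidders arrive in each round $t=0,\dots,T$. The seller runs a truthful auction in each round and sees all bids. The \emph{regret} is the sum of the losses. Roughgarden and Schrijvers~\cite{RS16} obtain regret $O(\sqrt{nT\log T})$ with constant probability.

\begin{theorem}
In every polymatroid environment, running Algorithm~\ref{alg:em} on all past bids gives expected regret at most $k+O(K\sqrt{T/n})$. For $T\ge3$, every algorithm has expected regret $\Omega(K\sqrt{T/n})$ on some distribution.
\end{theorem}
\begin{proof}
Round $0$ loses at most $k$. Round $t\ge1$ uses $nt$ samples, so by~\eqref{eq:expected} its expected loss is $O(K/\sqrt{nt})$. Summing gives the upper bound.

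For the lower bound, take the two distributions of Lemma~\ref{lem:lecam} with $m=nT$ and $\delta=1/5$. In each round the seller has at most $m$ past bids. So her expected loss in that round, averaged over the two distributions, is $\Omega(K/\sqrt{nT})$.
\end{proof}

\appendix

\section{Position Auctions with Few Samples}\label{sec:few}

For i.i.d.\ position environments we can remove the condition $m\ge D$. The additional tool is a random sampling auction in the style of Goldberg et al.~\cite{G06}.

\begin{theorem}
Consider a position environment with $n\ge2$ i.i.d.\ bidders, and let $\delta\le1/5$. For every $m\ge0$, the smallest loss that can be guaranteed with probability $1-\delta$ is
\[
\Theta\big(K\min\{\sqrt{L/m},\,1/\sqrt n\}\big).
\]
\end{theorem}
\begin{proof}
Here $D=n(1+L)$ and $L>1$, so for $m\ge D$ this is Theorem~\ref{thm:main}. For $m<D$ the claimed rate is $\Theta(K/\sqrt n)$. The lower bound follows from the case $m=\lceil D\rceil$, since an algorithm can ignore samples. By~\eqref{eq:position}, it remains to give an auction with loss $O(a^\star)$ that uses no samples.

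Split the bidders into groups of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. Give the odd positions to the first group and the even positions to the second. Run Algorithm~\ref{alg:em} in each group, with the other group's bids as samples. This auction is truthful and feasible. Each group has at least $n/3$ samples and a value of $a^\star$ no larger than the original one. By~\eqref{eq:expected} and~\eqref{eq:position}, each group loses $O(a^\star)$ against its own optimal revenue.

By~\eqref{eq:layers}, the split itself costs at most $\max_u[g(u)-g_1(u)-g_2(u)]$, where $g_1$ and $g_2$ belong to the two groups. Suppose the random set has $N_1$ and $N_2$ members in the groups, with $N=N_1+N_2\ge1$. These members fill the top $N-|N_1-N_2|$ positions. So the shortfall is at most
\[
a(N)\,|N_1-N_2|/N\le a^\star|N_1-N_2|/\sqrt N .
\]
Given $N$, the variable $N_1$ is hypergeometric, and $N_1-N_2$ has mean in $[0,1]$ and variance at most $N$. The expected shortfall is therefore at most $2a^\star$.
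\end{proof}

\section{Environments That Are Not Downward-Closed}\label{sec:general}

Without downward closure, the optimal auction may serve bidders with negative virtual values. We therefore allow negative costs. Write $t^+=\max\{t,0\}$ and $t^-=\max\{-t,0\}$.

Let $\zeta=1/(nm)$ and $R=2/\zeta$. The algorithm multiplies $\wh S(p)$ by $1-\zeta$ for all $p>0$. It lets costs range over $[-R,1]$, and takes $\wh\phi(v)$ to be $-R$ plus the length of $\{s\in[-R,1]:\wh p(s)\le v\}$. It then maximizes the total score over $X$ and charges the payments of Algorithm~\ref{alg:em}.

\begin{theorem}
In every environment, with probability at least $1-\delta$, this auction has loss $O(k\sqrt{D/m})$.
\end{theorem}
\begin{proof}
Subtracting $\min_{x\in X}x_i$ from coordinate $i$ changes no payment. So assume that for each $i$ some allocation has $x_i=0$. Put $\lambda=\sqrt{D/m}$. The loss is at most $k$, so assume also that $\lambda\le1/8$.

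\emph{Step 1: adjusting the true distributions.}
Apply~\eqref{eq:sumeta} to the valuations and to their reflections, each with failure probability $\delta/2$. With probability at least $1-\delta$, the original empirical curves satisfy $|\wh S-S|\le\lambda\min\{S,1-S\}+\eta$, where $\sum_i\eta_i=O(\lambda)$. It follows that $|\wh S-S|\le2\lambda\min\{\wh S,1-\wh S\}+2\eta$.

Fix such samples. For $p\in(0,1]$, replace $S(p)$ by $(1-\zeta)\min\{1,S(p)+2\eta\}$. This moves at most $2\eta+\zeta$ of each bidder's mass. Revenue always lies in $[0,k]$, so the expected revenue of any truthful auction changes by $O(k\lambda)$. From now on $S$ and $\wh S$ denote the adjusted curves. They satisfy
\begin{equation}\label{eq:adjusted}
|\wh S-S|\le2\lambda\min\{\wh S,1-\wh S\}+4\eta,\qquad1-S\le2(1-\wh S).
\end{equation}

Both distributions have mass at least $\zeta$ at zero, so $p(t)=\wh p(t)=0$ for $t<-1/\zeta$. In particular $\Pi(-R)=\wh\Pi(-R)=R$ and $p_1=0$. Define $\phi$ on the extended range in the same way as $\wh\phi$. Then~\eqref{eq:profit}, the inequality $\OPT\le W(\phi)$, and Lemma~\ref{lem:identity} hold with the same proofs, under the convention $y_{i0}=0$. Moreover
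\begin{equation}\label{eq:negative}
\int_{-R}^0(1-\wh q)=\wh\Pi(0)\le1 .
\end{equation}
By~\eqref{eq:adjusted}, this gives $\E\psi^-=\int_{-R}^0(1-\overline q)\le2$. Likewise $\E\phi^-=\Pi(0)\le1$.

\emph{Step 2: errors in the profit curves.}
Define the nonincreasing function $\xi(t)=4\lambda\wh\Pi(t^+)+4(1+t^-)\eta$. For every price $p\ge t$,
\[
(p-t)\min\{\wh S(p),1-\wh S(p)\}\le2\wh\Pi(t^+)+\big[\wh\Pi(t)-(p-t)\wh S(p)\big].
\]
This is immediate for $t\ge0$. For $t<0$, the left side is at most $p\wh S(p)+|t|(1-\wh S(p))$, which equals $2p\wh S(p)+|t|-(p-t)\wh S(p)$, and $|t|\le\wh\Pi(t)$. With~\eqref{eq:adjusted}, we get
\[
(p-t)|S(p)-\wh S(p)|\le\xi(t)+\big[\wh\Pi(t)-(p-t)\wh S(p)\big].
\]
Hence $|\Pi-\wh\Pi|\le\xi$ and $\rho_j\ge\wh\Pi(t_j)-\xi(t_j)$. Integrating~\eqref{eq:adjusted} along $\wh p(s)$ and using~\eqref{eq:negative} gives $|\overline\Pi-\wh\Pi|\le\xi$. Therefore
\begin{equation}\label{eq:gaps}
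\Pi-\overline\Pi\le2\xi,\qquad\overline\Pi(t_j)-\rho_j\le2\xi(t_j).
\end{equation}
Since $\lambda\le1/8$, the same bounds give $\wh\Pi\le2\min\{\Pi,\overline\Pi\}+8\eta$ on $[0,1]$. So
\begin{equation}\label{eq:xi}
\xi(t)\le8\lambda\min\{\Pi(t^+),\overline\Pi(t^+)\}+8(1+t^-)\eta .
\end{equation}

\emph{Step 3: summing over bidders.}
Fix $\beta\in[0,1]$. Let $z_i$ independently equal $\phi_i$ with probability $\beta$, and $\psi_i$ otherwise. Let $\nu_i$ be the measure on $[-R,1]$ such that $\nu_i([-R,s])$ is the right derivative of $\E\,w(s,z_{-i})$ at $s$. Its mass is at most $k$. Using an allocation with $x_i=0$ and the bounds $\E z_j^-\le2$, we find
\[
\int t^-\,d\nu_i=\E\big[w(0,z_{-i})-w(-R,z_{-i})\big]\le3k .
\]
Next, $\min\{\Pi_i(t^+),\overline\Pi_i(t^+)\}\le\E(z_i-t^+)^+\le\Pr[z_i>t]$. The integral $\int\Pr[z_i>t]\,d\nu_i$ is the expected left derivative of $w$ in coordinate $i$. This is at most bidder $i$'s expected allocation under a maximizer of $z\cdot x$, so these integrals sum to at most $k$. By~\eqref{eq:xi}, for every $\beta$,
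\[
\sum_i\int\xi_i\,d\nu_i\le8\lambda k+32k\sum_i\eta_i=O(k\lambda).
\]

The derivative of $W(z)$ with respect to $\beta$ is $\sum_i\int(\Pi_i-\overline\Pi_i)\,d\nu_i$. So~\eqref{eq:gaps} gives $W(\phi)-W(\psi)=O(k\lambda)$. Finally, take $\beta=0$. An allocation is a subgradient of $w$, so $\sum_{j:\,t_{ij}\le s}\Delta_{ij}\le\nu_i([-R,s])$ for every $s$. Since $\xi_i$ is nonnegative and nonincreasing, Lemma~\ref{lem:identity} and~\eqref{eq:gaps} give
\[
W(\psi)-\Rev\le2\sum_{i,j}\Delta_{ij}\,\xi_i(t_{ij})\le2\sum_i\int\xi_i\,d\nu_i=O(k\lambda).\qedhere
\]
\end{proof}

\end{document}
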